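# Exact Coarsening Law for Wind Ripples in a Mass Transfer Model with Extinction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noise-induced coarsening is analyzed in the asymmetric mass transfer model with rates $\Gamma(m)=m^\gamma$, $\gamma<0$, in which empty ripples are removed. For the infinite system we prove that the mean ripple mass follows an explicit rate equation, with an error smaller than every inverse power of $\ln t$. This establishes the logarithmic growth predicted by Werner and Gillespie and by Hellén and Krug, and it determines the corrections to all orders. None of them depends on the initial distribution. For the worm model, $\langle m\rangle=\ln t+1-2(\ln t)^{-2}+\dots$. The ripple masses are shown to be independent to the same accuracy.

## I. Introduction and Motivation

The spacing of wind ripples grows slowly as small ripples are absorbed by their neighbors. Werner and Gillespie [1] described this by the worm model, in which a ripple of mass $m$ erodes the one ahead of it at rate $1/m$. A mean-field argument gave $\langle m\rangle\approx\ln t$.

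Hellén and Krug [2] extended the model to rates $m^\gamma$. For $\gamma<0$ they assumed that extinctions leave the stationary product measure intact, extrapolated this measure to zero mass, and obtained $\langle m\rangle\approx-\gamma^{-1}\ln t$. Later rigorous work has dealt with deterministic, linearly unstable versions of the model. It includes upper bounds on the coarsening rate [3], special solutions [4], and the invariance of Poisson statistics for linear rates [5]. To our knowledge, even the leading logarithm has not been proved in the stochastic case.

There are two difficulties. First, the extinction rate depends exponentially on the local mean mass, so inhomogeneities of order one change it by a finite factor. Second, extinctions destroy the stationarity and monotonicity of the dynamics, and might trigger one another.

To state our result, put $\beta=-\gamma>0$ and consider the distribution found in [2],

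$$p_\rho(m)=\frac1{Z(z)}\left[\frac{z^{m-1}}{(m-1)!}\right]^\beta,\qquad m\ge1, \tag{1}$$

with $z$ chosen so that the mean is $\rho$. Define

$$\frac1{\kappa(\rho)}=\sum_{m=1}^{\lfloor\rho\rfloor}\frac{z^\beta}{p_\rho(m)},\qquad \tau(\rho)=\int_2^\rho\frac{dr}{r\,\kappa(r)}. \tag{2}$$

Let $\mu(t)$ be the inverse function of $\tau$, so that $\dot\mu=\mu\kappa(\mu)$.

**Theorem.** *Consider totally asymmetric mass transfer on the infinite line, with independent, identically distributed initial masses having finite moments of all orders. For every $\beta>0$ and every $A>0$,*

$$\langle m\rangle(t)=\mu(t)+O\big((\ln t)^{-A}\big). \tag{3}$$

*Seen from a surviving ripple, the joint law of $\lfloor(\ln t)^A\rfloor$ consecutive masses is within $O((\ln t)^{-A})$, in total variation, of the product measure with marginal $p_{\mu(t)}$.*

In particular,

$$\beta\langle m\rangle=\ln t+\frac{1-\beta}2\ln\frac{\ln t}{2\pi\beta}+\frac32\ln\beta+\frac{1+\beta}2+o(1), \tag{4}$$

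and for the worm model

$$\langle m\rangle=\ln t+1-\frac2{(\ln t)^2}+O\big((\ln t)^{-3}\big). \tag{5}$$

The theorem covers the three initial conditions simulated in [2]. The extrapolation made there amounts to keeping only the first term of the sum in (2). Integrated beyond leading order, it would agree with (4), but it would add a spurious term $1/\ln t$ to (5).

Section II defines the model. Section III shows that inhomogeneities are smoothed out in spite of extinctions, and Sec. IV determines the extinction rate of a smooth pattern. The theorem is proved in Sec. V, and conclusions are drawn in Sec. VI. The expansions are derived in the Appendix.

## II. The stochastic ripple model

### A. Definition and conventions

Ripple $i$ lies between walls at the integer positions $x_{i-1}<x_i$ and has mass $m_i=x_i-x_{i-1}$. The wall $x_i$ steps to the right at rate $\Gamma(m_i)=m_i^{-\beta}$. Walls that meet merge, and this is an extinction. Each ripple carries a clock, which is a Poisson set of points $(t,U)$, $U>0$, of unit intensity. The ripple acts at those points with $U\le\Gamma(m_i)$.

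Let $q(t)$ be the probability that a given initial ripple survives to time $t$. The mean mass is $\langle m\rangle(t)=\langle m\rangle(0)/q(t)$. This is the large-system limit of $M/N(t)$ on a ring with total mass $M$ and $N(t)$ ripples.

Fix $A\ge2$ and a large final time $T$, and put $\ell=\ln T$. We work on a ring of $\lceil T^{10}\rceil$ initial ripples, extended periodically. Positive constants $c,C$ do not depend on $T$, and "polylogarithmic" means at most $\ell^C$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(T^{-n})$ for every $n$. Polynomially many such events can be intersected, and we do so without comment. All lemmas hold conditionally on the starting configuration.

Three elementary facts will be used throughout.

*Speed.* Walls jump at rate at most one, so w.o.p. none moves more than $\ell$ in unit time. Hence at most $3\ell u$ walls merge into one during a time $u\ge1$. In particular $N(T)\ge T^8$.

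*Locality.* W.o.p. the motion of a wall during a time $u\ge1$ depends only on the $C\ell^2u^2$ preceding ripples and their clocks. To see this, run two systems that agree to the right of some wall. The front of disagreement advances only when its wall jumps, which happens at total rate at most two. It then advances by at most $3\ell u$ initial labels. Locality also constructs the infinite system and allows us to replace it by the ring.

*Concentration.* Suppose that indicator variables are revealed in successive time periods of polylogarithmic length. Suppose also that, given the past, each depends on polylogarithmically many consecutive clocks. Splitting them into conditionally independent classes and applying Chernoff's bound shows that w.o.p. their sum is $(1\pm\ell^{-A})P\pm\ell^C$. Here $P$ is the sum of their conditional probabilities. Overlapping periods are handled by a further splitting.

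For a level $0\le\rho\le2\ell/\beta$, the excess mass between two walls is

$$X_\rho(i,j)=x_j-x_i-\rho(j-i).$$

We say that $L(\rho,K)$ holds if $X_\rho(i,j)\ge-K$ for all $i\le j$. We say that $U(\rho,K)$ holds if $X_\rho(i,j)\le K$ for all $i\le j$. These properties imply $M/N\ge\rho$ and $M/N\le\rho$, respectively.

Extinctions can only increase the excess between two given walls. Thus w.o.p. the tolerance $K$ in $L(\rho,K)$ deteriorates by at most $\ell$ per unit time.

### B. Relation to the model without extinction

In the *free process* no ripple is removed, and masses may take any integer value. For $m<1$ we put $\Gamma(m)=1+\beta(1-m)+(1-m)^2$. Then $\Gamma$ is decreasing and convex, and $d(m)=\Gamma(m-1)-\Gamma(m)$ satisfies

$$d(m+1)\le e^{-c/(1+|m|)}\,d(m). \tag{6}$$

The free process is run on a ring, or on a window whose first wall is frozen or Poissonian. Under common clocks it preserves both the order of the masses and the order of the wall positions. This is the usual attractiveness of misanthrope processes [6].

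The product measure with $\lambda\pi(m+1)=\Gamma(m)\pi(m)$ is stationary. By Burke's theorem [7], on a window driven at rate $\lambda$ every wall is a Poisson process of rate $\lambda$. Every mass is then a reversible chain with rates $\Gamma(m)$ upward and $\lambda$ downward.

We write $\lambda=J(\rho)$, where $\rho$ is the mean of $\pi$. For $\rho\ge c\ell$, the law $\pi$ differs from (1) only by corrections of order $T^{-c}$, which are absorbed in our error terms.

The speed $J$ is strictly convex (cf. [8]), with

$$J''(\rho)\ge\ell^{-C}. \tag{7}$$

Indeed, differentiating $J=\langle\Gamma\rangle$ twice gives $J''=\sigma^{-4}\langle\Gamma w\rangle$. Here $\sigma^2$ is the variance and $w$ is the monic quadratic orthogonal to $1$ and $m$. Subtract from $\Gamma$ its linear interpolant at the two zeros of $w$. This gives $J''=\sigma^{-4}\langle gw^2\rangle$, where $g>0$ is a second divided difference of $\Gamma$. Near the mode $g\ge\ell^{-C}$, which proves (7).

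Free masses that start above $-\ell^2$ stay above $-9\ell^2$ w.o.p., by comparison with a stationary process of mean $-3\ell^2$. All rates are then below $\ell^5$. During a time $S$, a disturbance therefore travels w.o.p. fewer than

$$W=\lceil\ell^6S\rceil$$

sites, always to the right. Finally, for $S\ge\ell^C$ the stationary walls satisfy w.o.p.

$$|y_j(u)-y_0(0)-\rho j-J(\rho)u|\le\tfrac12S^{0.6},\qquad |j|\le10W,\quad u\le S. \tag{8}$$

## III. Smoothing of the ripple pattern

### A. One time step

Consider a step of length $S\ge\ell^C$ in the model with extinction, and denote quantities at its end by primes. Let $a(i)$ be the rightmost ancestor of the final wall $i$, and put $e(i)=a(i)-i$. Then $e(j)-e(i)$ counts the extinctions between the two walls. Write

$$\phi_\rho(j)=x_j-\rho j,\qquad \phi'_\rho(i)=x'_i-\rho i-J(\rho)S.$$

**Lemma 1.** *W.o.p., for every $i$,*

$$\begin{aligned}\phi'_\rho(i)&\le\phi_\rho(j)+\rho\,e(i)+S^{0.6}&&\text{for some }j\in[a(i)-W,\,a(i)],\\ \phi'_\rho(i)&\ge\phi_\rho(j)+\rho\,e(i-W)-S^{0.6}&&\text{for some }j\in[a(i-W),\,a(i)].\end{aligned} \tag{9}$$

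*Proof.* Give the wall $a(i)$ the label $0$. At all times label the walls to its left $-1,\dots,-W$, and attach the clocks to these labels. The labeled walls move freely, except that an extinction replaces some of them by their left neighbors. This only lowers their positions.

Start a stationary process $y$ of mean $\rho$ in the lowest position above them. The order $x\le y$ can be broken only from the left end of the window, and the violation does not reach label $0$. The first inequality now follows from (8).

For the second, give the label $0$ to $a(i-W)$ and label the $W$ walls to its right. Extinctions now raise the positions, and $y$ is placed below. A union bound over the wall labeled $0$ completes the proof. ∎

If $L(\rho,K)$ holds initially and $j-i\ge W$, Lemma 1 gives

$$X'_\rho(i,j)\ge-K-2S^{0.6}+\rho\,[e(j-W)-e(i)]. \tag{10}$$

Shorter intervals trivially have $X'_\rho\ge-\rho W$. If $U(\rho,K)$ holds initially, with $K\ge\rho W$, then for all $i\le j$

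$$X'_\rho(i,j)\le K+2S^{0.6}+\rho\,[e(j)-e(i-W)]. \tag{11}$$

Here the two initial walls supplied by (9) may be in reverse order. They are then at most $W$ labels apart and contribute at most $\rho W$.

### B. Erosion of inhomogeneities

Convexity of the current erodes inhomogeneities, as in the Burgers equation. We capture this effect by comparing three walls.

**Lemma 2.** *Let $\ell^C\le k\le K\le T^{0.9}$ and $\rho\ge1$. The following hold w.o.p. after a time $2K^{1.1}$.*

*(a) $L(\rho,K)$ has improved to $L(\rho-2k^{-1/40},k)$.*

*(b) $U(\rho,K)$ has improved to $U(\rho+2k^{-1/40}+C\ell\omega K^{1.1},k)$, under the following proviso. In each step of length $S\in[k^{1/2},2K^{1/2}]$, any $n$ consecutive ripples suffer at most $\omega Sn+k^{0.3}$ extinctions, where $\omega K^{1.1}\le\ell^{-8}$.*

*Proof.* (a) Put $\varepsilon=K^{-1/40}$, $\rho_1=\rho-\varepsilon$ and $\bar\rho=(1-\varepsilon)\rho_1+\varepsilon\rho$. Divide any time between $K^{1.1}$ and $2K^{1.1}$ into about $K^{0.6}$ steps of length $S\in[K^{1/2},2K^{1/2}]$. By (10), $L(\rho,2K)$ holds after every step. Define

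$$F=\sup_{i\le j,\ i\le l}\big[-(1-\varepsilon)X_{\rho_1}(i,j)-\varepsilon X_\rho(i,l)\big].$$

Initially $F\le K$. Consider a triple whose value exceeds $3\varepsilon K$ at the end of a step. Since $\rho W\le\varepsilon K$, it has $j-i\ge W$. If $l-i<W$, replacing $l$ by $j$ does not lower the value. We may thus assume $l-i\ge W$.

Apply the first line of (9) at $i$ with level $\bar\rho$. Apply the second at $j$ and $l$ with levels $\rho_1$ and $\rho$. The resulting initial triple is admissible, and the terms containing $e$ have a nonpositive sum. The value is therefore at most

$$F+2S^{0.6}-S\big[(1-\varepsilon)J(\rho_1)+\varepsilon J(\rho)-J(\bar\rho)\big].$$

By (7) the bracket is at least $\varepsilon^3\ell^{-C}$. Hence $F'\le\max(3\varepsilon K,\,F-K^{0.41})$, and after all the steps $F\le3\varepsilon K$. Taking $l=j$ gives $L(\rho-K^{-1/40},K^{0.98})$.

Iterate until the tolerance is at most $k$. The level is lowered by at most $2k^{-1/40}$ in total. The length of the first stage can be chosen to make the total time $2K^{1.1}$.

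(b) Take $\rho_1=\rho+\varepsilon$, and let $F$ be the supremum of $(1-\varepsilon)X_{\rho_1}(i,j)+\varepsilon X_\rho(l,j)$ over $i,l\le j$. Raise both levels by $3\rho\omega S$ in each step. This absorbs the extinction terms in (9) and (11), up to $C\rho(\omega SW+k^{0.3})\ll K^{0.4}$.

It remains to treat initial triples in the wrong order. If $i>j$, the value is at most $3\varepsilon K$. If $l>j\ge i$, then either the same bound holds or $l$ can be replaced by $i$. The rest of the argument is unchanged. ∎

Part (a) needs no information about the number of extinctions.

### C. Ordering of individual masses

We next convert bounds on sums into bounds on single masses. The geometric weights in the last paragraph of the proof are due to Balázs, Komjáthy and Seppäläinen [9].

**Lemma 3.** *Let $S$ be a sufficiently large power of $\ell$, $h=S^{0.995}$ and $b=S^{-0.0001}$. Let $\xi$ and $\chi$ be free processes with common clocks and initial masses above $-\ell^2$. Suppose that, on the $3W$ sites ending at $0$, $\xi$ initially satisfies $U(\rho,h)$ and $\chi$ satisfies $L(\rho+b,h)$. Then w.o.p. $\xi_0(S)\le\chi_0(S)$.*

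*Proof.* Going from left to right, add mass to $\xi$ whenever its accumulated excess falls below $-h$. Remove mass from $\chi$ whenever its accumulated excess exceeds $h$. By monotonicity it suffices to treat these modified processes. Let $\zeta\ge\xi$ be obtained by adding mass evenly, at density $b/2$.

By the comparison used for Lemma 1, the walls of all three processes stay within $Ch$ of their planes in (8), on the $W$ sites ending at $0$. Call this event $G$, including in it the bound on the propagation speed. It holds w.o.p., and the couplings below are stopped when it fails. Put $v_b=[J(\rho)-J(\rho+b)]/b$. By (7), $v_{b/2}-v_b\ge b\ell^{-C}$.

Up to a constant, the difference of the wall positions of $\xi$ and $\chi$ is

$$H_j(u)=-b(j-v_bu)+O(h).$$

Place a *defect* of rank $k$ at site $j$ for each integer $k\in(H_{j-1},H_j]$. Defects keep their ranks. They may be destroyed, but are never created. The top defect leaves site $j$ at rate $\Gamma(\chi_j)-\Gamma(\xi_j)$, and then moves to $j+1$ or is destroyed. We must exclude a defect at site $0$ at time $S$.

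Put a mark on an initial defect $p$. Just before each departure from its site, redraw the mark among the defects there with weights $e^{-\theta k}$, where $\theta=\ell^2/\Lambda$ and $\Lambda=S^{0.998}$. These weights are invariant under redrawing. Given the paths of $\xi$ and $\chi$, every final defect $f$ therefore satisfies

$$\sum_pe^{-\theta k_p}\,\mathbb P(p\to f)=e^{-\theta k_f}.$$

There are polylogarithmically many terms, so those with $k_p>k_f+\Lambda$ contribute less than half of the sum. All ranks differ by at most $CW$. It follows that

$$\mathbb P(G,\ \text{defect at }0)\le2e^{C\theta W}\sum_p\mathbb P(G,\ \text{the mark from }p\text{ ends at }0,\text{ losing at most }\Lambda\text{ in rank}). \tag{12}$$

By the formula for $H$, such a mark has traveled at most $v_bS+2\Lambda/b$ sites.

If its site holds $n$ defects, the mark leaves at rate

$$\frac{d(\xi_j)+d(\xi_j-1)+\dots+d(\xi_j-n+1)}{1+e^\theta+\dots+e^{(n-1)\theta}}\ \ge\ d(\xi_j),$$

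by (6) and $\theta\ll1/h$. It can thus be kept at or ahead of a walker $Q$ that jumps at rate exactly $d(\xi_Q)$, never together with $\xi$ or $\zeta$. Then $\xi-\delta_Q$, $\xi$ and $\zeta$ have the law of three free processes with common clocks.

Condition on the paths of $\xi-\delta_Q$ and $\zeta$, and rank the units of their difference in the same way. Up to a constant, the ranks at site $j$ are $\frac b2(j-v_{b/2}u)+O(h)$. Put $\theta'=c/h$. When one of $n$ units leaves the site of $Q$, Eq. (6) shows that it is $Q$ with probability at least $1/\sum_{i<n}e^{-i\theta'}$. So $Q$ can be kept at or ahead of a second mark, redrawn with weights $e^{\theta'k}$. By invariance of these weights, the second mark loses $\Lambda$ or more in rank with probability at most $\sum_{k\ge\Lambda}e^{-\theta'k}\le\exp(-cS^{0.003})$. It must lose this much in order to travel at most $v_bS+2\Lambda/b$ sites, because $b^2S\ell^{-C}\gg\Lambda\gg h$. Since $\theta W\le\ell^9S^{0.002}$, the right side of (12) is negligible. ∎

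## IV. The extinction rate

Throughout this section $\rho\ge c\ell$. By the Appendix, $\kappa(\rho)=\ell^{O(1)}e^{-\beta\rho}$.

### A. Rare fluctuations in the steady state

**Lemma 4.** *In the stationary free process, let $E_i$ be the event that $\xi_i$ starts positive and reaches zero within a polylogarithmic time $D$. Then*

$$\mathbb P(E_i)=\kappa(\rho)\,[D+O(\ell^C)],$$

*with $C$ independent of $D$. For $i\ne j$ at polylogarithmic distance, $\mathbb P(E_i\cap E_j)\le T^{-c}\kappa(\rho)$.*

*Proof.* Let $t_m$ be the hitting time of $m$, and put $n=\lfloor\rho\rfloor$. By reversibility, the density of $t_0$ at time $u$ is $\lambda\pi(1)\mathbb P_1(t_0>u)$. The resistance formula for a birth and death chain gives

$$\lambda\pi(1)\,\mathbb P_1(t_n<t_0)=\Big[\sum_{m=1}^n\frac1{\lambda\pi(m)}\Big]^{-1}.$$

The right side is $\kappa(\rho)$, and it is comparable to $\lambda\pi(1)$.

Up to a bounded factor, $\pi$ increases on $[1,n]$, so the mean exit time from $(0,n)$ is polylogarithmic. Starting from $n$, zero is reached within time $D$ with probability at most $D\lambda\pi(1)/\pi(n)\le T^{-c}$. Hence $\mathbb P_1(t_0>u)=\mathbb P_1(t_n<t_0)+O(T^{-c})$ for $\ell^C\le u\le D$. This proves the first claim.

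For the second claim, note that $\xi_j$ jumps from $1$ to $0$ with intensity at most $\ell^5\mathbf 1(\xi_j=1)$. Suppose it has just done so, the other masses having been independent with law $\pi$. It suffices to show that another mass in the window reaches zero with probability at most $T^{-c}$.

Fix a small $\varepsilon>0$, and put $g=\lfloor\varepsilon\rho\rfloor$ and $g'=\lceil C\varepsilon^{1+\beta}\rho\rceil$. Except with probability $e^{-c\rho}$, three things happen:

- The other masses start within $\varepsilon\rho$ of $\rho$.
- Wall $j$, whose rate is at least $g^{-\beta}$, makes $g$ jumps within a time $3g^{1+\beta}$.
- Meanwhile the other masses stay above $\rho/2$, and every other wall jumps at most $g'$ times.

Let $\hat x$ be the configuration before the jump to zero, with wall $j$ advanced by $g$. At the $g$th jump all walls lie between $\hat x$ and $\hat x+g'+1$. Start a free process from $\hat x$ at this moment. The two bounds persist, so a later zero forces a mass of at most $g'+1$ in that process.

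The law of $\hat x$, restricted to the first event above, has density at most $e^{C\varepsilon^2\rho}/\pi(g+1)$ relative to the stationary measure. The required probability is thus bounded by

$$\ell^Ce^{C\varepsilon^2\rho}\,\frac{\pi(g'+2)}{\pi(g+1)}\le\ell^Ce^{C\varepsilon^2\rho}(2\varepsilon)^{\beta(g-g'-1)}.$$

For small $\varepsilon$ this is at most $e^{-c\rho}$. ∎

### B. Absence of extinction cascades

Lemma 3 applies to the ripple model only while no extinction occurs. A configuration satisfying $L(\rho,k)$ may still contain many tiny ripples. We must show that these cannot sustain a chain of extinctions.

**Lemma 5.** *Let $a$ be a fixed small fraction of $\rho$. Let $(\varepsilon,\theta)$ be $(\ell^{-0.1},\ell^{-0.15})$ or $(\ell^{-0.3},\ell^{-0.5})$. On a ring of $n$ ripples, and for $u\ge K\ell^{\beta+1}$,*

$$\mathbb P\big(L(\rho,K)\text{ holds on }[0,u],\ L(\rho-2a,\varepsilon K+v)\text{ fails at }u\big)\le n\,\ell^{C/\varepsilon}e^{-\theta v}.$$

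*Proof.* Put $\rho_1=\rho-2a$, $\rho_2=\rho-a$, $\bar\rho=\rho_1+\varepsilon a$, $\theta_1=(1-\varepsilon)\theta$ and $\theta_2=\varepsilon\theta$. Define

$$P_i=\sum_{j\ge i}e^{-\theta_1X_{\rho_1}(i,j)},\qquad R_i=\sum_{l\ge i}e^{-\theta_2X_{\rho_2}(i,l)},\qquad Y=\sum_iP_iR_i,$$

where $i$ runs once around the ring. Under $L(\rho,K)$ we have $P_i\le Ce^{\theta_1K}$ and $R_i\le Ce^{\theta_2K}$. Also $P_i\le R_i^{1/\varepsilon}$, because $X_{\rho_2}\le X_{\rho_1}$.

Deleting an empty ripple lowers $Y$. By $e^x-1\le x+x^2$, wall jumps make the term $(i,j,l)$ grow at a relative rate of at most

$$(1+\theta)\,\theta\,\Gamma(m_i)-(1-\theta)\,[\theta_1\Gamma(m_j)+\theta_2\Gamma(m_l)].$$

To bound the first part, use $P_{i-1}R_{i-1}\ge e^{\theta(\bar\rho-m_i)}P_iR_i$. With $g=(\ln\ell)^2/\theta$, this gives

$$\sum_i\Gamma(m_i)P_iR_i\le[\Gamma(\bar\rho-g)+e^{-\theta g}]\,Y.$$

For the second part, convexity gives

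$$\Gamma(m)\ge\Gamma(\rho_1)-|\Gamma'(\rho_1)|\,\frac{e^{\theta_1(m-\rho_1)}-1}{\theta_1}.$$

The terms $w_j$ of $P_i$ satisfy $w_je^{\theta_1(m_j-\rho_1)}=w_{j-1}$. The correction therefore telescopes, and $\sum_j\Gamma(m_j)w_j\ge\Gamma(\rho_1)P_i-1$. The same argument applies to $R_i$.

The gain from convexity is

$$(1-\varepsilon)\Gamma(\rho_1)+\varepsilon\Gamma(\rho_2)-\Gamma(\bar\rho)\ge c\,\varepsilon\rho^{-\beta}.$$

It dominates the errors, since $\theta\ll\varepsilon$ and $g/\rho\ll\varepsilon$. The drift of $Y$ is thus at most $-c\theta\varepsilon\rho^{-\beta}Y+\sum_i(P_i+R_i)$.

Distinguishing whether $R_i$ exceeds $\ell^{\beta+2}$ gives $P_i\le\ell^{-\beta-2}P_iR_i+\ell^{(\beta+2)/\varepsilon}$. Set $Y$ to zero once $L(\rho,K)$ fails. Integrating the drift inequality then yields $\mathbb EY(u)\le n\ell^{C/\varepsilon}e^{\theta\varepsilon K}$. Since $Y\ge e^{-\theta X_{\rho_1}(i,j)}$ for all $i\le j$, Markov's inequality completes the proof. ∎

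**Lemma 6.** *Suppose that $L(\rho,k)$ holds at time $0$, with $k$ polylogarithmic. There is a polylogarithmic time $S_2$ such that, for every polylogarithmic $R$, two among $R$ given consecutive ripples die during $[S_2,S_2+R]$ with probability at most $\ell^Ce^{-2\beta\rho}$.*

*Proof.* Let $S\ge k^2$ be as in Lemma 3, and put $S_2=3\ell S$. By locality we may cut out a polylogarithmic number $n\ge S_2^3$ of ripples and close them into a ring. This ring satisfies $L(\rho-1,2k)$. Iterating (10) with steps $S^{0.8}$ gives $L(\rho-1,S^{0.9})$ throughout $[0,S_2]$.

Apply Lemma 5 a bounded number of times, with the first pair of parameters and $v=\ell^{1.2}/4$. W.o.p. this gives $L(\rho/2,\ell^{1.2})$ throughout $[S,S_2]$.

Divide this time interval into at least $\ell$ periods of length $2S$. Lemma 5, with the second pair and $v=\rho/8$, bounds the probability of finding a ripple of unit mass. It shows that, given the past, the second half of a period contains an extinction with probability at most $e^{-\ell^{0.4}}$. So w.o.p. some second half contains none.

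At the beginning of each second half, start a stationary free process $\xi$ of mean $\rho-2$. If that half contains no extinction, Lemma 3 gives $\xi\le m$ at its end. The next extinction then has intensity at most $\sum_i\mathbf 1(\xi_i\le1)$.

When it occurs, delete the same site from $\xi$, so that the order persists. By the intensity bound, the law of the remaining masses is dominated by $n(S_2+R)\,\pi(m\le1)$ times the product measure. A second extinction therefore costs the same factor again. Sum over the periods and use $\pi(m\le1)\le\ell^Ce^{-\beta\rho}$. ∎

### C. Counting extinctions

Let $S$ be a sufficiently large power of $\ell$, and put $D=\ell^AS$ and $B=\ell^{A+8}D$, rounded to integers. We require that $B^{0.99}\le h$ and $b\le\ell^{-A}$. A *window* consists of $B$ consecutive ripples. It is $\rho$-*low* if $U(\rho,B^{0.99})$ holds inside it, and $\rho$-*high* if $L(\rho,B^{0.99})$ does.

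**Lemma 7.** *Follow two walls during $[s,s+\Delta]$, where $\ell^C\le\Delta\le1/\kappa(\rho)$. Let $n$ and $n'$ be the initial and final numbers of ripples between them. The following hold w.o.p.*

*(a) Suppose that at all integer times the windows between the walls are $\rho$-low, except for a fraction $\ell^{-A}$. Then*

$$n-n'\ge(1-C\ell^{-A})\,\kappa(\rho)\,\Delta\, n'-\ell^C.$$

*(b) Suppose that they are $\rho$-high in the same sense. Suppose also that $L(\rho_*,k)$ holds throughout $[s-\ell^C,s+\Delta]$, with $k\le B^{0.99}$ and $\rho_*\le\rho\le\rho_*+2$. Then*

$$n-n'\le(1+C\ell^{-A})\,\kappa(\rho)\,\Delta\, n+\ell^C.$$

*Proof.* (a) Run a low window for a time $D$, together with a stationary process $\chi$ of mean $\rho+b$. Until its first extinction the window evolves freely. By Lemma 3 and the propagation bound, $m\le\chi$ from time $S$ on, except on the first $C\ell^6D$ sites. A zero of $\chi$ in the remaining region thus forces an extinction in the window.

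By Lemma 4 and Bonferroni's inequality, such a zero has probability at least $(1-C\ell^{-A})\kappa(\rho)BD$. In each period of length $D$, divide the interval into windows using the most favorable offset. Locality and concentration give the claim.

(b) Consider a ripple that dies during $(u+D,u+2D]$. Call its death *isolated* if no other ripple of the window ending at it at time $u$ has died since time $u$.

If this window is $\rho$-high, Lemma 3 shows that an isolated death forces a zero in a stationary process of mean $\rho-b$. By Lemma 4 and $\pi(m\le0)=O(\kappa)$, its probability is at most $(1+C\ell^{-A})\kappa(\rho)D$. Every window is $\rho_*$-high, so for the remaining ripples the probability is at most $C\kappa(\rho)D$.

Deaths that are not isolated are bounded by Lemma 6, applied at time $u-S_2$. Their probability is at most $T^{-c}\kappa(\rho)$. The interval has at most $\ell^Cn$ ancestors at such earlier times, so these deaths are negligible. For the same reason the first period contributes at most $\ell^C(\kappa n+1)$, which is absorbed in the error terms. Concentration completes the proof.

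In both parts, intervals longer than the ring are first cut into shorter pieces. ∎

The hypotheses on the windows will be checked by averaging.

**Lemma 8.** *Let $k\le2B^{1/2}$ and $a=3B^{-1/80}$. Suppose that $L(\rho-a,k)$ holds, and that an interval of $n\ge B^2$ ripples has $X_\rho\le an$. Then all but a fraction $CB^{-1/400}\le\ell^{-A}$ of its windows are $\rho$-low. Likewise, $U(\rho+a,k)$ and $X_\rho\ge-an$ imply that all but this fraction are $\rho$-high.*

*Proof.* Divide the interval into windows, with any offset. For each window $V=X_{\rho-a}+k$ is nonnegative, and the average of $V$ is at most $CaB$. Every subinterval of the window has $X_\rho\le V+k$. Markov's inequality gives the first statement, and the second follows by reversing signs. ∎

## V. Noise-induced coarsening

Fix a small $\eta>0$. Starting at $s_0=T^\eta$, we advance in steps $s\to s+\Delta$ with $\Delta=s^{1/2}$. Put $k=B^{1/2}$ and $\delta=C_1\ell^{-A}$, where $C_1$ is large compared with the constants of Lemma 7.

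### A. Lower bound

Let $K(s)=s^{0.85}$ and $\rho_\flat(s)=0.99\,\beta^{-1}\ln s$. Define a level by $\rho_-(s_0)=1$ and

$$\rho_-(s+\Delta)=\rho_-(s)\big[1+(1-\delta)\,\Delta\,\kappa(\max(\rho_-,\rho_\flat))\big].$$

We prove by induction that $L(\rho_-(s),K(s))$ holds w.o.p. At $s_0$ this is trivial.

Write $\rho$ and $\rho'$ for the levels before and after a step. Apply Lemma 2(a) from a time $O(s^{0.935})$ earlier, since when the level has changed by less than $s^{-0.05}$. It gives

$$L(\rho-3k^{-1/40},2k)\quad\text{throughout the step.} \tag{13}$$

Suppose that $X'_{\rho'}(i,j)<-K(s+\Delta)$. Then $n=j-i\ge K/\rho'\ge s^{0.3}W$. Consider the interval between the ancestors of $i$ and $j-W$. Its walls move by much less than $K$, and it contains at least as many ripples at earlier times as at the end. Throughout the step it therefore has $X_\rho\le n(\rho'-\rho)\le ns^{-0.48}$.

By (13) and Lemma 8, Lemma 7(a) applies at the level $\max(\rho,\rho_\flat)$. Hence

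$$\rho\,[e(j-W)-e(i)]\ge n(\rho'-\rho)-\ell^C.$$

Equation (10) now gives $X'_{\rho'}(i,j)\ge-K(s)-3s^{0.3}$. This is a contradiction, because $K(s+\Delta)-K(s)\ge s^{0.35}/2$. The induction is complete.

The level $\rho_-$ overtakes $\rho_\flat$ before time $2s_0$ and stays above it. From then on $\tau(\rho_-)$ grows at a rate between $1-2\delta$ and $1$. Since $d\ln\tau/d\rho\to\beta$, we have $\rho_-(s)\ge\mu(s)-C\delta$ for $s\ge s_0^2$.

As $\eta$ was arbitrary, we conclude that for every $\eta>0$, w.o.p.,

$$L\big(\mu(s)-C\ell^{-A},\ \ell^C\big)\quad\text{for all }T^{\eta/2}\le s\le T. \tag{14}$$

Now apply Lemma 7(b) with $\rho=\rho_*$. For $s\ge T^\eta$ and $\ell^{C_2}\le\Delta\le s^{1/2}$, any $n$ consecutive ripples suffer at most

$$(1+C\ell^{-A})\,\kappa(\mu(s))\,\Delta\, n+\ell^{C_2} \tag{15}$$

extinctions during $[s,s+\Delta]$.

### B. Upper bound

We first need a starting estimate. Apply (15) to the whole ring during $[T/2,T]$, and use $\kappa(\mu)=\dot\mu/\mu$. The speed bound gives $q(T)\ge1/(4\ell T)$, so the exceptional events are negligible when expectations are taken. We obtain

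$$q(T)\mu(T)\ge(1-C\ell^{-2})\,q(T/2)\,\mu(T/2).$$

This holds for all large $T$, and the errors are summable over dyadic times. Hence $q(s)\ge c/\ln s$ for all large $s$.

By locality, survival up to time $s_0$ has range of dependence at most $s_0^3$. W.o.p., every run of $n\ge s_0^8$ initial ripples therefore leaves at least $nq(s_0)/2$ survivors. By the moment assumption, its initial mass is w.o.p. at most $2n\langle m\rangle(0)$. Thus $U(C_3\ln s_0,\,s_0^9)$ holds at time $s_0$, with a constant $C_3\ge2/\beta$ that does not depend on $\eta$.

Enlarge $B$ so that $k^{0.3}\ge\ell^{C_2}$, and put $K(s)=s_0^9+s^{0.85}$. Define a level by $\rho_+(s_0)=C_3\ln s_0$ and

$$\rho_+(s+\Delta)=\rho_+(s)\big[1+(1+\delta)\,\Delta\,\kappa(\rho_\sharp)\big].$$

Here $\rho_\sharp=\mu(s)$ for $s\le s_0^{12}$, and $\rho_\sharp=\min(\rho_+,\mu+1)$ afterwards. The recursion keeps $\rho_+\ge\mu$. We prove $U(\rho_+(s),K(s))$ by induction.

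Suppose that $X'_{\rho'}(i,j)>K(s+\Delta)$, and let $n=j-i$. By (11), a contradiction follows once we show that

$$\rho\,[e(j)-e(i-W)]\le n(\rho'-\rho)+s^{0.2}. \tag{16}$$

If $s\le s_0^{12}$ or $n\le s^{0.6}$, this follows directly from (15).

Otherwise, Eq. (15) carries the induction hypothesis to all intermediate times, with tolerance $2K$ and a level raised by at most $s^{-0.4}$. It also supplies the proviso of Lemma 2(b), with $\omega=2/s$. Hence $U(\rho+3k^{-1/40},k)$ holds at all integer times of the step.

By the speed bound and (15), the interval between the ancestors of $i-W$ and $j$ has $X_\rho\ge-ns^{-0.3}$ throughout the step. Lemma 8 shows that almost all of its windows are $\rho$-high, and hence $\rho_\sharp$-high. Lemma 7(b), together with (14), gives (16). The induction is complete.

It remains to solve the recursion. At time $s_0^{12}$ the ratio $\rho_+/\mu$ is bounded independently of $\eta$. While $\rho_+>\mu+1$,

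$$\frac{d\ln\rho_+}{d\ln\mu}=\frac{\kappa(\mu+1)}{\kappa(\mu)}+o(1)=e^{-\beta}+o(1).$$

Since $e^{-\beta}<1$, the level $\rho_+$ is caught by $\mu+1$ before a time $s_0^{C_4}$, with $C_4$ independent of $\eta$. Choose $\eta=1/(2C_4)$.

After time $T^{1/2}$, then, $\rho_+$ exceeds $\mu+1$ by at most one increment, and $\tau(\rho_+)$ grows at a rate of at most $1+2\delta$. Thus $\tau(\rho_+(T))\le(1+2\delta)T+CT^{1/2}$, and

$$\rho_+(T)\le\mu(T)+C\ell^{-A}. \tag{17}$$

Equations (14) and (17) give $M/N(T)=\mu(T)+O(\ell^{-A})$ w.o.p. Also $M/N(0)=\langle m\rangle(0)+O(T^{-1})$ w.o.p. By locality, $q(T)$ equals $\mathbb EN(T)/N(0)$ up to a negligible error. This proves (3).

### C. Mass distribution

Let $S$ be the time used in Sec. IV C. At time $T-S$, the two preceding subsections give both $L$ and $U$, at levels $\mu(T)\mp C\ell^{-A}$ and with tolerance at most $h$.

Start ordered stationary processes $\xi\le\chi$ whose means lie a further distance $b$ outside these levels. By (15), only a fraction $T^{-1+o(1)}$ of the ripples has an extinction within polylogarithmic distance during $[T-S,T]$. For all the others, Lemma 3 gives $\xi_i\le m_i\le\chi_i$ at time $T$.

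The masses are integers, and $\mathbb E(\chi_i-\xi_i)=O(\ell^{-A})$. Starting from a uniformly chosen ripple, $n$ consecutive masses therefore coincide with those of $\xi$, except with probability $O(n\ell^{-A})$. By monotone coupling, the marginal of $\xi$ is within $O(\ell^{-A})$ of $p_{\mu(T)}$. Since $N(T)$ is deterministic to relative accuracy $O(\ell^{-A})$, a uniform choice is equivalent to conditioning on survival, to the same accuracy. Replacing $A$ by $2A$ completes the proof of the theorem. ∎

## VI. Conclusions

For asymmetric mass transfer with $\gamma<0$, coarsening is governed by the first passage of a single ripple to zero mass in a Poissonian background. This mean-field description is exact to all orders in $1/\ln t$, even in one dimension. Convexity of the current erodes inhomogeneities faster than extinctions create them, and extinctions do not form cascades.

Symmetric mass transfer is not covered. There the mean current vanishes, so Lemmas 2, 3 and 5 would need diffusive counterparts. Our error bound is also too coarse to resolve the algebraic decay of correlations predicted in [2].

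## Appendix: Expansion of the coarsening law

Under (1), $m-1$ has the Conway–Maxwell–Poisson distribution. As $z\to\infty$, its normalization, mean and variance satisfy [10]

$$Z=\beta^{-1/2}(2\pi z)^{(1-\beta)/2}e^{\beta z}\,[1+O(1/z)],\qquad \rho=z+\frac{1+\beta}{2\beta}+O(1/z),\qquad \sigma^2\sim\frac z\beta.$$

Equation (2) reads

$$\frac1\kappa=z^\beta Z\sum_{n<\lfloor\rho\rfloor}\Big(\frac{n!}{z^n}\Big)^\beta.$$

The sum is $1+O(z^{-\beta})$, and its jumps at integer $\rho$ are exponentially small. Between the jumps $d\ln\kappa/d\rho\to-\beta$, because $d\ln Z/d\rho=(\rho-1)/\sigma^2$. These are the properties of $\kappa$ used above.

Integration gives

$$\tau\sim\frac1{\beta\rho\kappa}\sim\beta^{-3/2}\Big(\frac z{2\pi}\Big)^{(\beta-1)/2}e^{\beta z},$$

and inverting this relation yields (4).

For $\beta=1$ we have $Z=e^z$ and $\rho=z+1$. Then

$$\frac1{\rho\kappa}=e^z\,\frac{1+z^{-1}+2z^{-2}+O(z^{-3})}{1+z^{-1}}=e^z\,[1+2z^{-2}+O(z^{-3})].$$

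Hence $\tau=e^z[1+2z^{-2}+O(z^{-3})]$, which gives (5).
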